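\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\a{\mathfrak a}
\def\e{\mathrm e}
\def\m{\mathfrak m}
\def\n{\mathfrak n}
\def\p{\mathfrak p}
\def\I{\mathcal I}
\def\HS{\mathrm{HS}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[The first normal Hilbert coefficient and Itoh's conjecture]{The first normal Hilbert coefficient, the Huckaba--Marley bound and Itoh's conjecture}
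\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an $\m$-primary ideal in an analytically unramified Cohen--Macaulay local ring of dimension $d$. We prove that if the first normal Hilbert coefficient of $I$ exceeds the lower bound of Huckaba and Marley by one, then the normal associated graded ring has depth $d-1$, and we compute its Hilbert series. This strengthens a theorem of Masuti, Ozeki and Rossi. It is optimal: for each larger excess, every depth from $1$ to $d-1$ occurs. At excess two we also find a counterexample to Itoh's conjecture on the third normal Hilbert coefficient, given by a normal ideal of $K[\![X,Y,Z]\!]$.
\end{abstract}
\maketitle

\section{Introduction}

An ideal whose first Hilbert coefficient is close to a lower bound tends to have an associated graded ring of large depth. This principle goes back to the work of Northcott, Huneke and Sally; see \cite{RV10} for an account. Here we determine exactly how far it extends for the integral closure filtration and the lower bound of Huckaba and Marley.

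Let $(R,\m)$ be a $d$-dimensional Cohen--Macaulay local ring, $d>0$, which is analytically unramified and has infinite residue field. Fix an $\m$-primary ideal $I$ and a minimal reduction $J$ of $I$. The \emph{normal Hilbert coefficients} are defined by
\[
\ell_R(R/\ov{I^{n+1}})=\sum_{i=0}^d(-1)^i\,\ov{\e}_i(I)\binom{n+d-i}{d-i}\qquad(n\gg0).
\]
We write $\ov G(I)=\bigoplus_{n\ge0}\ov{I^n}/\ov{I^{n+1}}$, and $\ov{\mathrm r}_J(I)$ for the least $r\geq 0$ such that $\ov{I^{n+1}}=J\ov{I^n}$ for all $n\ge r$.

Corso, Polini and Rossi \cite{CPR16} showed that $\depth\ov G(I)\ge d-1$ when $\ov\e_1(I)\le\ov\e_0(I)-\ell_R(R/\ov I)+1$; see also \cite{Phu}. By Itoh \cite{Itoh92}, the integer
\[
s(I):=\ov\e_1(I)-\ov\e_0(I)+\ell_R(R/\ov I)-\ell_R(\ov{I^2}/J\ov I)
\]
is non-negative, and $\ov G(I)$ is Cohen--Macaulay when it vanishes. Masuti, Ozeki and Rossi \cite[Theorem 3.1]{MOR} described the case $s(I)=1$ and proved that it again forces $\depth \ov G(I)\ge d-1$. The analogous statement for the $I$-adic filtration of an integrally closed ideal is false \cite{OR}.

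A sharper lower bound is due to Huckaba and Marley \cite{HM97}. With $\lambda_n=\ell_R((\ov{I^n}+J)/J)$, the integer
\[
\delta_J(I):=\ov\e_1(I)-\sum_{n\ge1}\lambda_n
\]
is non-negative, and it vanishes exactly when $\ov G(I)$ is Cohen--Macaulay. The Huneke--Itoh equality $J\cap\ov{I^2}=J\ov I$ (\cite{H87,Itoh88}) gives
\begin{equation}\label{sdelta}
s(I)=\delta_J(I)+\sum_{n\ge3}\lambda_n .
\end{equation}

Our main result, Theorem \ref{main}, describes the case $\delta_J(I)=1$ and shows that then $\depth\ov G(I)=d-1$. So the hypothesis $s(I)\le1$ of \cite{MOR} can be weakened to $\delta_J(I)\le 1$, which allows $s(I)$ to be arbitrarily large. In Theorems \ref{real} and \ref{alldepths} we show that one cannot go further, for either invariant. Altogether, for each $d\ge2$ the possible depths are exactly the following.
\[
\begin{array}{c|c|c|c}
\delta_J(I)&0&1&\text{any given integer}\ge2\\ \hline
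\rule{0pt}{2.8ex}\depth\ov G(I)&d&d-1&1,2,\dots,d-1
\end{array}
\]

The case $\delta_J(I)=2$ also bears on a conjecture of Itoh \cite{Itoh92}: \emph{if $R$ is Gorenstein, $d\ge3$ and $\ov\e_3(I)=0$, then $\ov{\mathrm r}_J(I)\le2$}, so that $\ov G(I)$ is Cohen--Macaulay. Itoh proved this when $\ov I=\m$, and restrictions on a possible counterexample were found in \cite{CPR16,KM,MORT}. We disprove the conjecture in every dimension $d\geq 3$. In fact Theorem \ref{itoh} gives normal ideals of $K[\![X,Y,Z]\!]$ with $\ov\e_3(I)=0$ and arbitrarily large reduction number. These ideals contradict the main theorem of the preprint \cite{Pu}, which asserts the conjecture for normal ideals; our computation is elementary and is given in full. Example \ref{maxideal} shows moreover that Itoh's theorem for $\ov I=\m$ fails without the Gorenstein hypothesis. This answers a question recorded in \cite[Section 5]{MSV}.

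The papers \cite{CPR16,MOR} work with the Sally module of Vasconcelos \cite{V94} and with its filtration by Vaz Pinto \cite{VP}. From them we take the idea of proving that a rank one module is free by checking Serre's condition $(S_2)$. We apply it to a different module, constructed in Section 2, whose multiplicity is $\delta_J(I)$ rather than $s(I)$. Section 3 contains the main theorem, and Section 4 the results on sharpness and on Itoh's conjecture.

\section{Filtering by the powers of a reduction}

In this section $R$ need not be analytically unramified. Let $\I=\{I_n\}$ be an \emph{$I$-admissible filtration}: a descending chain of ideals with $I_mI_n\subseteq I_{m+n}$ and $I^n\subseteq I_n\subseteq I^{n-c}$ for a fixed $c$. By convention $I_n=I^n=J^n=R$ for $n\le0$. Let $\e_i(\I)$ be its Hilbert coefficients and $G(\I)=\bigoplus I_n/I_{n+1}$, and put $\lambda_n=\ell_R((I_n+J)/J)$. Write $J=(a_1,\dots,a_d)$ and
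\begin{gather*}
T=R[Jt],\qquad \p=\m T,\qquad B=T/\p=(R/\m)[X_1,\dots,X_d],\\
\Gamma=T/JT=(R/J)[X_1,\dots,X_d].
\end{gather*}
Hilbert series are denoted by $\HS$, and the zero module has infinite depth. We shall use the following known results.

\begin{thm}\label{known}
\begin{enumerate}
\item {\rm(Valabrega--Valla criterion, \cite[Theorem 1.1]{RV10})} Let $R=N_0\supseteq N_1\supseteq\cdots$ be ideals with $JN_n\subseteq N_{n+1}$ for all $n$ and with equality for $n\gg0$. The $T$-module $\bigoplus N_n/N_{n+1}$ is Cohen--Macaulay of dimension $d$ if and only if $J\cap N_{n+1}=JN_n$ for all $n\ge0$.
\item {\rm(\cite[Section 4]{HM97})} One has
\[
\sum_{n\ge1}\lambda_n\le\e_1(\I)\le\sum_{n\ge0}\ell_R(I_{n+1}/JI_n).
\]
Equality holds on the left if and only if $G(\I)$ is Cohen--Macaulay, and on the right if and only if $\depth G(\I)\ge d-1$.
\item {\rm(\cite[Proposition 4.6]{HM97})} If $\depth G(\I)\ge d-1$, then
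\[
\e_i(\I)=\sum_{n\ge i-1}\binom n{i-1}\ell_R(I_{n+1}/JI_n)\qquad(1\le i\le d).
\]
\end{enumerate}
\end{thm}

\begin{defn}
For $j\ge1$ consider the graded ideals
\[
L^{(j)}=I_j\Gamma\ \subseteq\ H^{(j)}=\bigoplus_{n\ge0}\frac{(I_{n+j}\cap J^n)+J^{n+1}}{J^{n+1}}
\]
of $\Gamma$. They vanish for $j\gg0$. We put
\[
D^{(j)}=H^{(j)}/L^{(j)}\qquad\text{and}\qquad D=D_J(\I)=\bigoplus_{j\ge1}D^{(j)}(1-j).
\]
\end{defn}

Thus $D$ is a finitely generated graded $T$-module killed by a power of $\p$. Let $\mathrm h(z)=\sum_{n\ge0}(\lambda_n-\lambda_{n+1})z^n$, the Hilbert series of the filtration induced on $R/J$.

\begin{prop}\label{D}
\begin{enumerate}
\item $\Ass_TD\subseteq\{\p\}$.
\item $\HS_{G(\I)}(z)=\dfrac{\mathrm h(z)}{(1-z)^d}-(1-z)\HS_D(z)$.
\item $\e_1(\I)=\sum_{n\ge1}\lambda_n+\ell_{T_\p}(D_\p)$.
\item If $D$ is Cohen--Macaulay, then $\depth G(\I)\ge d-1$ and
\[
\sum_{n\ge0}\ell_R\big((J\cap I_{n+1})/JI_n\big)z^n=(1-z)^d\,\HS_D(z).
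\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) The module $D^{(j)}$ embeds in $\Gamma/L^{(j)}=(R/(I_j+J))[X_1,\dots,X_d]$, whose only associated prime is $\p$.

(2) As in \cite{JSV}, we read $\e_1(\I)$ as the multiplicity of a $T$-module. Let $W$ be the graded $T$-module with $W_n=I_{n+1}/J^{n+1}$. Filter it by the submodules $W^{(j)}$ with
\[
W^{(j)}_n=(I_{n+1}\cap J^{n+1-j})/J^{n+1}.
\]
Then $W^{(0)}=0$, $W^{(j)}=W$ for $j\gg0$, and
\begin{equation}\label{layers}
W^{(j)}/W^{(j-1)}=\bigoplus_{n\geq 0}\frac{I_{n+1}\cap J^{n+1-j}}{I_{n+1}\cap J^{n+2-j}}\cong H^{(j)}(1-j).
\end{equation}
Since $L^{(j)}=((I_j+J)/J)[X_1,\dots,X_d]$, it follows that
\begin{equation}\label{HSW}
(1-z)^d\,\HS_W(z)=\sum_{n\ge0}\lambda_{n+1}z^n+\theta(z),
\end{equation}
where $\theta(z)=(1-z)^d\,\HS_D(z)$. Now substitute this into the identity $\HS_{G(\I)}=\HS_\Gamma-(1-z)\HS_W$, in which $\HS_\Gamma=\lambda_0/(1-z)^d$.

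(3) The series $\theta(z)$ is a polynomial, and $\theta(1)=\ell_{T_\p}(D_\p)$ by the associativity formula for multiplicities. By (2), $\e_1(\I)$ is the derivative of $\mathrm h(z)-(1-z)\theta(z)$ at $z=1$. This equals $\sum_{n\ge1}\lambda_n+\theta(1)$.

(4) By (1), each $D^{(j)}$ is zero or Cohen--Macaulay of dimension $d$, and the same is true of each $L^{(j)}$. By \eqref{layers} it is true of $W$. Hence the left side of \eqref{HSW} is the Hilbert series of $W/(a_1t,\dots,a_dt)W=\bigoplus I_{n+1}/JI_n$. As $\lambda_{n+1}=\ell_R(I_{n+1}/(J\cap I_{n+1}))$, the stated formula follows. Setting $z=1$ and using (3), we get $\sum\ell_R(I_{n+1}/JI_n)=\e_1(\I)$. So $\depth G(\I)\ge d-1$ by Theorem \ref{known}(2).
\end{proof}

The next lemma lets us control the first non-zero module among the $D^{(j)}$.

\begin{lem}\label{kernel}
Let $j\ge1$ and suppose that $D^{(i)}=0$ for $1\le i<j$. Then there is an exact sequence of graded $T$-modules
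\[
0\to H^{(j)}(1-j)\to G'\to G(\I)
\]
in which $G'$ is Cohen--Macaulay of dimension $d$ and is killed by $J$.
\end{lem}

\begin{proof}
We first show by induction on $i$ that
\begin{equation}\label{inter}
I_{n+i}\cap J^n=J^nI_i\qquad(n\ge0,\ 0\le i<j).
\end{equation}
This is clear for $i=0$. If $1\le i<j$, then $D^{(i)}=0$ says that $I_{n+i}\cap J^n\subseteq J^nI_i+J^{n+1}$. Therefore
\[
I_{n+i}\cap J^n=J^nI_i+(I_{n+i}\cap J^{n+1})=J^nI_i+J^{n+1}I_{i-1}=J^nI_i .
\]

Put $N_n=I_n\cap J^{n+1-j}$ and $G'=\bigoplus N_n/N_{n+1}$. Then $N_n=I_n$ for $n\le j-1$, and $N_n=J^{n+1-j}I_{j-1}$ for $n\ge j-1$ by \eqref{inter}. The equality $J\cap N_{n+1}=JN_n$ is thus trivial for $n\ge j-1$, and it is a case of \eqref{inter} for $0\le n<j-1$. By Theorem \ref{known}(1), $G'$ is Cohen--Macaulay. The inclusions $N_n\subseteq I_n$ induce a map $G'\to G(\I)$. Its kernel is $\bigoplus(N_n\cap I_{n+1})/N_{n+1}$, which is the module in \eqref{layers}.
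\end{proof}

\begin{prop}\label{S2}
Suppose that $\Ass_TG(\I)=\{\p\}$ and that $D^{(i)}=0$ for $1\le i<j$. Then $\depth D^{(j)}_P\ge2$ for every prime $P\supseteq\p$ of $T$ with $\hgt P/\p\ge2$.
\end{prop}

\begin{proof}
Localize the sequence of Lemma \ref{kernel} at $P$. We have $\depth G'_P\ge2$. The image of $G'_P$ in $G(\I)_P$ has positive depth, because $P\notin\Ass_TG(\I)$. By the depth lemma, $\depth H^{(j)}_P\ge2$. Since $\depth\Gamma_P\ge2$, it follows that $\depth(\Gamma/H^{(j)})_P\ge1$. Finally, in the exact sequence
\[
0\to D^{(j)}_P\to(\Gamma/L^{(j)})_P\to(\Gamma/H^{(j)})_P\to0
\]
the middle term is Cohen--Macaulay of dimension at least $2$. The depth lemma gives the result.
\end{proof}

\section{Main Theorem}

From now on $R$ is analytically unramified and $\I=\{\ov{I^n}\}$, which is $I$-admissible by \cite{Rees}. We write $\ov D=D_J(\I)$. The following fact is standard; we include its short proof.

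\begin{lem}\label{unmixed}
$\Ass_T\ov G(I)=\{\p\}$. In particular $\depth\ov G(I)\ge1$.
\end{lem}

\begin{proof}
Let $u=t^{-1}$ and $\mathcal A=\bigoplus_{n\in\mathbb Z}\ov{I^n}t^n$, so that $\ov G(I)=\mathcal A/u\mathcal A$. The ring $\mathcal A$ is finite over $R[Jt,u]$ and integrally closed in $\mathcal A[1/u]$. Let $P=u\mathcal A:y$ be an associated prime of $\mathcal A/u\mathcal A$. Then $y/u\notin\mathcal A_P$, so $y/u$ is not integral over $\mathcal A_P$. Hence the ideal $(y/u)P\mathcal A_P$ is not contained in $P\mathcal A_P$, and so it is the unit ideal. Thus $P\mathcal A_P$ is principal and $\hgt P=1$.

Since $R$ is Cohen--Macaulay, the localization of $\mathcal A$ at its graded maximal ideal is catenary and equidimensional of dimension $d+1$. So $\dim\mathcal A/P=d$. As $\mathcal A/P$ is finite over $T/(P\cap T)$ and $P\cap T\supseteq\p$, we get $P\cap T=\p$.
\end{proof}

\begin{thm}\label{main}
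Let $(R,\m)$ be an analytically unramified Cohen--Macaulay local ring of dimension $d>0$ with infinite residue field, and let $J$ be a minimal reduction of an $\m$-primary ideal $I$. Put $\lambda_n=\ell_R((\ov{I^n}+J)/J)$. The following conditions are equivalent:
\begin{enumerate}
\item $\ov\e_1(I)=\sum_{n\ge1}\lambda_n+1$;
\item $\ov D\cong B(-m)$ as graded $T$-modules, for some $m\ge2$;
\item for some $m\ge2$ one has $\ell_R\big((J\cap\ov{I^{m+1}})/J\ov{I^m}\big)=1$, and $J\cap\ov{I^{n+1}}=J\ov{I^n}$ for all $n\geq 0$ with $n\ne m$.
\end{enumerate}
When they hold, the integer $m$ is the same in {\rm(2)} and {\rm(3)}, and:
\begin{itemize}
\item[(i)] $\depth\ov G(I)=d-1$;
\item[(ii)] $\HS_{\ov G(I)}(z)=\dfrac{\sum_{n\ge0}(\lambda_n-\lambda_{n+1})z^n-z^m+z^{m+1}}{(1-z)^d}$;
\item[(iii)] $\ov\e_i(I)=\sum_{n\ge i}\binom{n-1}{i-1}\lambda_n+\binom m{i-1}$ for $1\le i\le d$;
\item[(iv)] $\ov{\mathrm r}_J(I)=\max\{m+1,\rho\}$, where $\rho$ is the largest $n$ with $\ov{I^n}\nsubseteq J$.
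\end{itemize}
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$: Proposition \ref{D}(3) gives $\ell_{T_\p}(\ov D_\p)=1$. By Proposition \ref{D}(1), a submodule of $\ov D$ that vanishes at $\p$ is zero. Hence $\p\ov D=0$, and exactly one of the modules $D^{(j)}$ is non-zero. So $\ov D$ is a torsion-free $B$-module of rank one. By Lemma \ref{unmixed} and Proposition \ref{S2} it satisfies $(S_2)$, and so it is reflexive. Since $B$ is factorial, $\ov D\cong B(-m)$ for some integer $m$. Proposition \ref{D}(4) now yields
\begin{equation}\label{zm}
\sum_{n\ge0}\ell_R\big((J\cap\ov{I^{n+1}})/J\ov{I^n}\big)z^n=z^m .
\end{equation}
The terms with $n=0,1$ vanish, the second by the Huneke--Itoh equality. Thus $m\ge2$.

$(2)\Rightarrow(3)$: Proposition \ref{D}(4) gives \eqref{zm}, which is (3).

$(3)\Rightarrow(1)$: We have
\begin{equation}\label{lengths}
\ell_R(\ov{I^{n+1}}/J\ov{I^n})=
\begin{cases}\lambda_{n+1}+1&\text{if }n=m,\\ \lambda_{n+1}&\text{if }n\ne m.\end{cases}
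\end{equation}
So $\delta_J(I)\le1$ by Theorem \ref{known}(2). By Theorem \ref{known}(1), $\ov G(I)$ is not Cohen--Macaulay, and so $\delta_J(I)\ne0$.

Assume now that the conditions hold. We have just seen that $\ov G(I)$ is not Cohen--Macaulay, so Proposition \ref{D}(4) gives (i). Proposition \ref{D}(2) gives (ii). Assertion (iii) follows from \eqref{lengths} and Theorem \ref{known}(3), and (iv) follows from \eqref{lengths}.
\end{proof}

\begin{cor}\label{cor}
If $s(I)\le1+\sum_{n\ge3}\lambda_n$, then $\depth\ov G(I)\ge d-1$. If in addition $d\ge3$ and $\ov\e_3(I)=0$, then $\ov{\mathrm r}_J(I)\le2$.
\end{cor}

\begin{proof}
By \eqref{sdelta} the hypothesis says that $\delta_J(I)\le1$. Apply Theorems \ref{known}(2) and \ref{main}, and then Theorem \ref{known}(3) with $i=3$.
\end{proof}

The case $s(I)=1$ of \cite{MOR} splits into two. Either $\delta_J(I)=0$, $\lambda_3=1$ and $\lambda_4=0$, and then $\ov G(I)$ is Cohen--Macaulay; or we are in the special case $\ov{I^3}\subseteq J$ of Theorem \ref{main}.

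\section{Applications and Examples}

We first show that Theorem \ref{main} is optimal, and then turn to Itoh's conjecture. Throughout, $K$ is an infinite field, $d\ge2$, $B=K[X_1,\dots,X_d]$, and $A=K[\![X_1,\dots,X_d]\!]$ has maximal ideal $\n$. For a graded free $B$-module $F$ we write $\widehat F=\prod_nF_n$.

We shall construct subrings of a finite product $E$ of $A$-algebras, each of which is one of
\[
A,\qquad A[w]/(w^e-X_d),\qquad A[w]/(w^2-X_1w-X_d).
\]
\emph{The ideals $\n^nE$ are integrally closed.} Indeed, a factor of the second or third kind (with $e=2$ for the third) is the ring $K[\![X_1,\dots,X_{d-1},w]\!]$. Let $v$ be the monomial valuation with $v(X_i)=e$ for $i<d$ and $v(w)=1$. The initial form of $X_d$ is $w^e$, so $v(\sum_{i<e}p_iw^i)=\min_i(e\ord p_i+i)$ for $p_i\in A$. Hence $\n^n$ generates the ideal $\{v\ge ne\}$.

We use the $A$-basis of $E$ formed by the bases $1,w,\dots,w^{e-1}$ of its factors. It identifies $E$ with $\widehat V$, where $V$ is a free $B$-module generated in degree zero. In this way elements of $E$ have homogeneous components.

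Let $y_0=1,y_1,\dots,y_q\in E$. Let $b_0=0$ and $b_1,\dots,b_q\ge1$ be integers with $y_i\in\n^{b_i}E$, and put $F=\bigoplus_{i=0}^qB(-b_i)$. For $\nu\geq 0$ let $\Phi_\nu:F\to V$ be the $B$-linear map sending the $i$-th basis vector to the component of $y_i$ of degree $b_i+\nu$.

\begin{lem}\label{construct}
Suppose that $R=\sum Ay_i$ is a subring of $E$, that $M=\ker\Phi_0$ satisfies $0\ne M\subseteq B_+F$, and that
\begin{equation}\label{star}
\Phi_1(\mu)\notin\Phi_0(F)\quad\text{for all non-zero }\mu\in M.
\end{equation}
Then $(R,\m)$ is a complete reduced Cohen--Macaulay local ring of dimension $d$, and $J=\n R$ is a minimal reduction of $\m$. For $I=\m$ we have:
\begin{enumerate}
\item $\ov G(\m)\cong F/M\oplus M(-1)$ as graded $B$-modules, and $\depth\ov G(\m)=\depth M-1$;
\item $\lambda_n=\#\{i\mid b_i\ge n\}$ and $\delta_J(\m)=\rank M$;
\item if $b_1=\dots=b_q=b$ and $M\subseteq F':=\bigoplus_{i\ge1}B(-b_i)$, then $\ov D\cong M$.
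\end{enumerate}
\end{lem}

\begin{proof}
The surjection $\Phi:\widehat F\to R$ defined by the $y_i$ is $\sum_\nu\Phi_\nu$. Let $x=x_n+x_{n+1}+\cdots\in\widehat F$ with $x_n\ne0$. The components of $\Phi(x)$ in degrees $n$ and $n+1$ are $\Phi_0(x_n)$ and $\Phi_1(x_n)+\Phi_0(x_{n+1})$. So $\Phi(x)$ has order $n$ if $x_n\notin M$, and by \eqref{star} it has order $n+1$ if $x_n\in M$. In particular $\Phi$ is bijective, and we identify $R$ with $\widehat F$. As $E$ is integral over $R$,
\begin{equation}\label{closure}
\ov{J^n}=R\cap\n^nE=\widehat F_{\ge n}+M_{n-1}.
\end{equation}
Thus $R/\ov J=K$, and since $R$ is finite over $A$ it is local with $\m=\ov J$. It is complete and Cohen--Macaulay because it is free over $A$, and reduced because $E$ is.

(1) The isomorphism follows from \eqref{closure}. Since $0\ne M\subseteq B_+F$, we have $\pd F/M=\pd M+1$, which gives the depth.

(2) The value of $\lambda_n$ follows from \eqref{closure} and $M\subseteq B_+F$. Hence $\mathrm h(z)/(1-z)^d=\HS_F(z)$. Comparing (1) with Proposition \ref{D}(2), we get $\HS_{\ov D}=\HS_M$. Now use Proposition \ref{D}(3).

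(3) Here $J^n=\n^n\oplus\widehat{F'}_{\ge n+b}$. By \eqref{closure}, $H^{(j)}_n$ equals $F'_{n+b}$ if $1\le j\le b$, equals $M_{n+b}$ if $j=b+1$, and is zero if $j>b+1$. Also $L^{(j)}=H^{(j)}$ for $j\le b$, and $L^{(b+1)}=0$. Since $\m H^{(b+1)}\subseteq H^{(b+2)}=0$, we obtain $\ov D=H^{(b+1)}(-b)\cong M$ as $T$-modules.
\end{proof}

The next theorem is a converse to Proposition \ref{S2} for $B$-modules.

\begin{thm}\label{real}
Let $M\neq0$ be a finitely generated graded reflexive $B$-module. For every $m\gg0$ there is a complete Cohen--Macaulay local domain $(R,\m)$ of dimension $d$, with a minimal reduction $J$ of $\m$, such that
\[
\ov D\cong M(-m),\qquad\delta_J(\m)=\rank M,\qquad\depth\ov G(\m)=\depth M-1.
\]
Moreover $s(\m)$ tends to infinity with $m$.
\end{thm}

\begin{proof}
Let $r=\rank M$ and $M^*=\operatorname{Hom}_B(M,B)$. Choose $p$ larger than the degrees of the generators of $M^*$. Then $M_{-p}=(M^{**})_{-p}=0$. The module $N=(M^*)_{\ge p}$ is generated by $q$ elements of degree $p$, for some $q$. It has finite colength in $M^*$, so $N^*\cong M$ because $d\ge2$. Dualizing a presentation of $N$, we write $M$ as the kernel in $B(p)^q$ of a matrix of rank $q-r$, each row of which consists of forms of a single degree. This kernel lies in $B_+B(p)^q$, since $M_{-p}=0$.

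Without changing the kernel, keep only $q-r$ independent rows, and multiply them by powers of $X_1$ so that all entries have the same degree $c$. Append $r$ rows, each $X_1^{c+1}$ times a unit vector, so as to get a square matrix $\Psi$ with $\det\Psi\ne0$. Let $f=X_1^\nu\det\Psi$ with $\nu\ge0$; this is a form. Put
\[
E=A[w]/(w^{q+1}-X_d),\qquad y_i=f\sum_{l=1}^q\Psi_{li}w^l,\qquad b_i=b:=c+\deg f
\]
for $1\le i\le q$. By Cramer's rule $R=A+\sum Ay_i$ contains $f^2E$, and hence all products $y_iy_j$. So $R$ is a subring of the domain $E$.

We have $\ker\Phi_0\cong M(-p-b)$, and this kernel lies in $B_+F'$. The image of $\Phi_0$ involves only $1,w,\dots,w^{q-r}$, and that of $\Phi_1$ only $w^{q-r+1},\dots,w^q$. As $\Psi$ is injective, \eqref{star} holds. Lemma \ref{construct} gives the assertions with $m=p+b$, which takes every large value as $\nu$ varies. Finally $s(\m)=r+(b-2)q$ for $b\ge2$, by \eqref{sdelta}.
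\end{proof}

Taking $M=B$, we see that Theorem \ref{main} applies to ideals with $s(I)$ arbitrarily large. To show that \cite[Theorem 3.1]{MOR} admits no analogue for $s(I)=2$, we need generators $y_i$ of order at most two. The last step of the next proof is a variant of the construction, due to Burch and Kohn \cite{Bu,Ko}, of three-generated ideals of large projective dimension.

\begin{thm}\label{alldepths}
Let $r\ge2$ and $1\le\tau\le d-1$. There is a complete reduced Cohen--Macaulay local ring $(R,\m)$ of dimension $d$, with a minimal reduction $J$ of $\m$, such that
\[
s(\m)=\delta_J(\m)=r\qquad\text{and}\qquad\depth\ov G(\m)=\tau.
\]
\end{thm}

\begin{proof}
\emph{The ring.} Consider a graph on the vertices $0,\dots,r$ with a finite set $\Lambda$ of edges, multiple edges being allowed. The edge $i$ joins two distinct vertices $\alpha_i,\beta_i$ and carries a non-zero linear form $h_i\in B$. Let $E=A^{r+1}\times A^\Lambda$, with standard basis $u_0,\dots,u_r$ and $v_i$ $(i\in\Lambda)$, and put $g=X_1^2$. Let $R$ be the set of all $\sum p_au_a+\sum p'_iv_i$ such that, for all $a$ and $i$,
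\[
p_a\equiv p_0\pmod g,\qquad p'_i\equiv p_{\alpha_i}+h_i\,\frac{p_{\beta_i}-p_{\alpha_i}}g\pmod{h_i(h_i-g)}.
\]
The right side of the second congruence is multiplicative in $(p_a)$, because $h_i^2\equiv h_ig$. So $R$ is a subring of $E$. As an $A$-module it is generated by $1$ and the elements
\[
y_a=gu_a+\sum_{\beta_i=a}h_iv_i+\sum_{\alpha_i=a}(g-h_i)v_i\quad(1\le a\le r),\qquad y'_i=h_i(h_i-g)v_i .
\]
We assign degree $1$ to each $y_a$ and degree $2$ to each $y'_i$.

Write the elements of $F$ accordingly as $(c,\gamma,\eta)$, and set $\gamma_0=0$. Then
\[
\Phi_0(c,\gamma,\eta)=c\cdot1+\sum_ih_i(\gamma_{\beta_i}-\gamma_{\alpha_i}+\eta_ih_i)v_i .
\]
On $M=\ker\Phi_0$ we have $c=0$, and $\gamma$ determines $\eta$. Thus $M\cong M'(-1)$, where
\[
M'=\{\gamma\in B^r\mid\gamma_{\beta_i}-\gamma_{\alpha_i}\in(h_i)\text{ for all }i\}
\]
has rank $r$. For $\mu=(0,\gamma,\eta)\in M$, the $u_a$-coordinate of $\Phi_1(\mu)$ is $g\gamma_a$. The $u_a$-coordinates of an element of $\Phi_0(F)$ are all equal. Since $\gamma_0=0$, this proves \eqref{star}.

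Suppose that $M'$ vanishes in degrees $\le1$. Then $M\subseteq B_+F$, and Lemma \ref{construct} gives $\lambda_3=0$, $s(\m)=\delta_J(\m)=r$ and $\depth\ov G(\m)=d-1-\pd M'$. It remains to find such a graph with $\pd M'=n$, where $n=d-1-\tau$ satisfies $0\le n\le d-2$.

\emph{The graph.} Let each of $f_1,f_2,f_3$ be a product of pairwise non-proportional linear forms. Join $0$ to $1$ by one edge for each factor of $f_1$. Likewise join $0$ to $2$ by the factors of $f_2$, and $1$ to $2$ by those of $f_3$. Join $0$ to each $a\ge3$ by two edges carrying $X_1$ and $X_2$. Then $M'\cong\Omega\oplus B(-2)^{r-2}$, where
\[
\Omega=\{(\gamma_1,\gamma_2)\in(f_1)\oplus(f_2)\mid\gamma_1-\gamma_2\in(f_3)\}
\]
is the module of syzygies of $f_1,f_2,f_3$. For $n=0$ take $f_1=f_2=X_1X_2$ and $f_3=1$. For $n=1$ take $f_i=X_i$. In both cases $\pd \Omega=n$, and $\Omega$ vanishes in degrees $\le1$.

For $n\ge2$ choose distinct $c_1,\dots,c_n\in K$, put $Y_j=X_{n+1}+c_jX_{n+2}$, and take
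\[
f_1=\prod_{i=1}^nX_i,\qquad f_2=\prod_{j=1}^nY_j,\qquad f_3=\prod_{1\le i\ne j\le n}(X_i+Y_j).
\]
Again $\Omega$ vanishes in degrees $\le 1$. The complete intersection $(f_1,f_2)$ is generically reduced, so it equals $\bigcap_{i,j}(X_i,Y_j)$. Moreover $f_3\in(X_i,Y_j)$ exactly when $i\ne j$. Hence $(f_1,f_2):f_3=\a_n$, where $\a_l=\bigcap_{i\le l}(X_i,Y_i)$. The map $(\gamma_1,\gamma_2)\mapsto(\gamma_1-\gamma_2)/f_3$ gives, up to shifts, an exact sequence
\[
0\to B\to\Omega\to\a_n\to0 .
\]

Let $2\le l\le n$. The form $Y_l$ lies in no associated prime of $\a_{l-1}$, and the generators of $\a_{l-1}+(Y_l)$ do not involve $X_l$. So $Y_l,X_l$ is a regular sequence on $B/\a_{l-1}$, and $\Tor_i^B(B/\a_{l-1},B/(X_l,Y_l))=0$ for $i>0$. Therefore $\a_l\cong\a_{l-1}\otimes_B(X_l,Y_l)$, and the tensor product of the two minimal resolutions resolves $\a_l$. By induction $\pd\a_n=n$. As $n\ge2$, the exact sequence gives $\pd\Omega=n$.
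\end{proof}

Theorems \ref{main}, \ref{real} and \ref{alldepths}, together with Theorem \ref{known}(2) and Lemma \ref{unmixed}, establish the table in the Introduction. We do not know whether all these depths can be attained in a regular ring. The next result shows that depth $d-2$ can, already with $\delta_J(I)=2$.

Adding a power of $\m$ to an ideal defining points in the plane is an idea taken from the example of Huckaba and Huneke \cite[Theorem 3.12]{HH99}, in which $\e_3=1$. The ring $\bigoplus_n(Q^n)_{(a+1)n}$ appearing in the proof is one of the diagonal subalgebras studied in \cite{CHTV}.

\begin{thm}\label{itoh}
Let $R=K[\![X,Y,Z]\!]$, let $a\ge4$, and let $c_1,\dots,c_a\in K$ be distinct. Put
\[
f=\prod_{i=1}^a(X-c_iZ),\qquad g=\prod_{i=1}^a(Y-c_iZ),\qquad I=\m\,(f,g)+\m^{a+2}.
\]
Then:
\begin{enumerate}
\item $I$ is normal;
\item $\ell_R(R/I^n)=\binom{(a+1)n+2}3+a^2\binom{n+2}3$ for $n\ge a-2$, and $\ov\e_3(I)=0$;
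\item $\ov{\mathrm r}_J(I)\ge a-1$ for every minimal reduction $J$ of $I$;
\item $\depth\ov G(I)=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $S=K[X,Y,Z]$ and $Q=(f,g)S$. We regard $I$ as a graded ideal of $S$. The ideal $(\m Q)^{n-j}\m^{(a+2)j}$ is the part of $Q^{n-j}$ of degree at least $(a+1)n+j$. Hence $I^n$ vanishes in degrees below $(a+1)n$, and
\begin{equation}\label{pieces}
(I^n)_{(a+1)n+j}=(Q^{n-j})_{(a+1)n+j}\qquad(j\ge0),
\end{equation}
where $Q^i=S$ for $i\le0$.

(1) The ideal $Q$ is the intersection of the $a^2$ primes $P=(X-c_iZ,Y-c_lZ)$. Powers of a complete intersection are unmixed, so $Q^k=\bigcap_PP^k$. Let $v_P$ be the monomial valuation of $R$ with values $2,2,1$ on the coordinates $X-c_iZ$, $Y-c_lZ$, $Z$. The value of a power series is the least value of its homogeneous components. A form of degree $p$ lies in $P^k$ exactly when its value is at least $p+k$. So \eqref{pieces} says that
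\[
I^n=\{\phi\in R\mid\ord\phi\ge(a+1)n\text{ and }v_P(\phi)\ge(a+2)n\text{ for all }P\}.
\]
Thus $I^n$ is integrally closed.

(2) We have $Q^i/Q^{i+1}\cong(S/Q)(-ai)^{i+1}$. So \eqref{pieces} gives
\[
\ell_R(R/I^n)=\binom{(a+1)n+2}3+\sum_{j=0}^{n-1}\ \sum_{i=0}^{n-j-1}(i+1)\dim_K(S/Q)_{(a+1)n+j-ai}.
\]
Every degree occurring in the sum is at least $n+a$, and $\dim_K(S/Q)_p=a^2$ for $p\ge2a-2$. For $n\ge a-2$ the double sum is therefore $a^2\binom{n+2}3$. The polynomial in $n$ that eventually equals $\ell_R(R/\ov{I^n})$ has constant term $-\ov\e_3(I)$, and here this constant term is zero.

(3) Let $\Sigma=\bigoplus_nS_n\otimes_KK[U_1,U_2]_n$ be the Segre product, a standard graded ring of dimension $4$. The substitution $U_1\mapsto f$, $U_2\mapsto g$ maps $\Sigma_n$ onto $(Q^n)_{(a+1)n}=(I^n)_{(a+1)n}$. This map is bijective for $n<a$, because the Rees algebra of $Q$ is $S[U_1,U_2]/(gU_1-fU_2)$.

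Suppose that $I^{a-1}=JI^{a-2}$. Let $\xi_1,\xi_2,\xi_3\in\Sigma_1$ correspond to the components of degree $a+1$ of three generators of $J$. Comparing components of degree $(a+1)(a-1)$, we get $\Sigma_{a-1}=\sum\xi_i\Sigma_{a-2}$. Then $\Sigma/(\xi_1,\xi_2,\xi_3)$ is Artinian, which is impossible since $\dim\Sigma=4$.

(4) If $\depth\ov G(I)\ge2$, then (2) and Theorem \ref{known}(3) give $\ov{\mathrm r}_J(I)\le2$, contrary to (3). The depth is positive by Lemma \ref{unmixed}.
\end{proof}

\begin{ex}\label{a4}
Take $a=4$. Then $\ell_R(R/I)=56-6=50$, while $\ell_R(R/I^n)=284,\,840,\dots$ for $n=2,3,\dots$ is given by Theorem \ref{itoh}(2). Hence
\[
\HS_{\ov G(I)}(z)=\frac{50+84z+4z^2+4z^3-z^4}{(1-z)^3},
\]
and $(\ov\e_0,\ov\e_1,\ov\e_2,\ov\e_3)=(141,100,10,0)$. Since $J/JI\cong(R/I)^3$, we get $\ell_R(I^2/JI)=141+150-284=7$. So $s(I)=2$, and Corollary \ref{cor} forces $\delta_J(I)=2$. By the same corollary, no counterexample to Itoh's conjecture has a smaller value of either invariant.

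Here $\ov\e_2=\ell_R(I^2/JI)+3$. So the hypothesis $\ov\e_2\le\ell_R(\ov{I^2}/J\ov I)+2$, under which \cite[Corollary 4.4]{MOR} gives $\depth\ov G(I)\ge d-1$, is optimal. Also $\ov\e_2=\ov\e_1-\ov\e_0+\ell_R(R/I)+1$. In \cite{MORT} this equality is shown to imply $\depth\ov G(I)\ge d-1$ provided that $\ov\e_3\ne0$. That proviso therefore cannot be removed.
\end{ex}

\begin{cor}
For every $d\ge3$ there is a normal $\m$-primary ideal $I'$ in a regular local ring of dimension $d$ with $\ov\e_3(I')=0$, $s(I')=2$ and $\depth\ov G(I')=d-2$. In particular Itoh's conjecture fails in every dimension $d\ge3$.
\end{cor}

\begin{proof}
With $I$ as in Example \ref{a4}, let $I'=I+(W_1,\dots,W_{d-3})$ in $R[\![W_1,\dots,W_{d-3}]\!]$. Extend the monomial valuations $\ord$ and $v_P$ by giving each $W_i$ the values $5$ and $6$ respectively. The powers of $I'$ are defined by the same inequalities as those of $I$, so $I'$ is normal. The ring $\ov G(I')$ is a polynomial ring over $\ov G(I)$ in $d-3$ variables of degree one. Thus it has depth $d-2$, and its Hilbert series has the same numerator as before. This numerator determines $\ov\e_3$ and $s$.
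\end{proof}

Itoh states his conjecture for parameter ideals. This makes no difference, since an ideal and its minimal reductions have the same normal filtration. We end with the case $\ov I=\m$.

\begin{ex}\label{maxideal}
Let $d=3$ and $E=A^3\times A[w]/(w^2-X_1w-X_3)$. Take $b_1=\dots=b_4=1$ and
\begin{align*}
y_1&=(0,\,X_1^2,\,0,\,X_1w),& y_3&=(0,\,0,\,0,\,X_3w),\\
y_2&=(0,\,X_1X_2,\,X_1X_2,\,X_2w),& y_4&=(0,\,0,\,0,\,X_3).
\end{align*}
Then $Ay_3+Ay_4$ is an ideal of $E$, and
\[
y_1^2=X_1^2(y_1+y_4),\qquad y_1y_2=X_1X_2(y_1+y_4),\qquad y_2^2=X_1X_2y_2+X_2^2y_4 .
\]
So $R=A+\sum Ay_i$ is a ring. The kernel $M$ of $\Phi_0$ consists of the vectors $\mu=(0,\gamma_1,\gamma_2,\gamma_3,0)$ with $\sum\gamma_iX_i=0$. For such $\mu$,
\[
\Phi_1(\mu)=(0,\ X_1^2\gamma_1+X_1X_2\gamma_2,\ X_1X_2\gamma_2,\ 0).
\]
If this lies in $\Phi_0(F)$, then its first three coordinates agree, and so $\mu=0$. Thus Lemma \ref{construct} applies. From the resolution $0\to B(-3)\to B(-2)^3\to M\to0$ we get $\depth\ov G(\m)=1$ and
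\[
\HS_{\ov G(\m)}(z)=\frac{1+4z-3z^2+4z^3-z^4}{(1-z)^3}.
\]
Hence $R$ is an analytically unramified Cohen--Macaulay local ring of dimension $3$ with $\ov\e_3(\m)=0$, and $\ov G(\m)$ is not Cohen--Macaulay.
\end{ex}

\end{document}
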